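\documentclass[a4paper,12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\def\OO{\mathscr{O}}
\def\PP{\mathbb{P}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}

\title{An Elementary Proof of Maximal Rank in the Cohomology of
$\PP^1\times\PP^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a general form of bi-degree $(a,b)$ on $Q=\PP^1\times\PP^1$.
Giuffrida, Maggioni and Re proved, by means of the relative Picard scheme
and Kempf's theorem, that the multiplication
$H^1\OO_Q(r,-s)\stackrel{F}{\to}H^1\OO_Q(r+a,-s+b)$ has maximal rank for
$r,s\geq0$. We give a short proof by linear algebra, which reduces the
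statement to the rank of a Cauchy matrix. It also produces one explicit
form $F$ that works for all $r$ and $s$.
\end{abstract}

\section{Introduction.}
A tensor in $S^aV\otimes S^bW$ defines linear operators that multiply in
one factor and contract in the other, and the first thing to ask about
them is their rank. In this paper $V$ and $W$ are complex vector spaces
of dimension two, and $a,b\geq1$, $r\geq0$, $t\geq b$ are integers.

\begin{prob}\label{prob:tensor}
Does a general $\sigma\in S^aV\otimes S^bW$ induce a map of maximal rank
\[S^rV\otimes S^tW^*\longrightarrow S^{r+a}V\otimes S^{t-b}W^*\ ?\]
\end{prob}

Since contraction is differentiation, this is also a question about
differential operators with polynomial coefficients. The K\"unneth
formula and Serre duality turn it into the following one on
$Q=\PP^1\times\PP^1$.

\begin{prob}\label{prob:cohom}
Does a general $F\in H^0\OO_Q(a,b)$ induce a map of maximal rank
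\[H^1\OO_Q(r,-t-2)\longrightarrow H^1\OO_Q(r+a,-t+b-2)\ ?\]
\end{prob}

(For $t<b$ the target is zero and there is nothing to ask.) The answer is
yes. This was conjectured and later proved by Giuffrida, Maggioni and Re
\cite[Theorem 2.1]{gmr}, whose proof is the only earlier one known to us.
They construct a smooth curve $C_0$ of type $(a,b)$ through a grid of
points, so that $\OO_{C_0}(a,-b)$ is trivial, and deform it in a
direction selected with the help of a bipartite graph. Then they
differentiate the Abel-Jacobi map, and use Kempf's theorem in the
relative Picard scheme to see that the deformation leaves the
Brill-Noether locus.

Here we start from the binomial $1-x^ay^b$, for which the kernel is found
by summing a geometric series. We add an explicit small term, whose
effect on that kernel is given by a Cauchy matrix. Once the map has been
written in coordinates, the proof uses nothing but polynomials and linear
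algebra.

\vskip1mm\noindent
{\bf Credits.} The plan of deforming, to first order, a curve on which
$\OO(a,-b)$ is trivial is due to \cite{gmr}, and the factor $n+1$ in
Lemma \ref{lm:cauchy} corresponds to the factor $m$ in
\cite[\S3.3]{gmr}. Testing a perturbation of a matrix on its left and
right kernels is a standard device; it underlies the description of
tangent cones to determinantal varieties in \cite[Chapter II]{acgh}. The
rank of Cauchy matrices is classical. What is new is the choice of the
pencil, and the direct computation which this choice allows. No result of
\cite{gmr} or \cite{acgh} is used.

\section{Problem \ref{prob:cohom} in coordinates. Statement and
reductions.}
We write a form of bi-degree $(a,b)$ as a polynomial $F(x,y)$ with
$\deg_xF\leq a$ and $\deg_yF\leq b$, and denote by $C\subset Q$ the curve
it defines. Let $h\geq a$ and $k\leq-2$. Then
$H^0\OO_Q(h,k)=H^2\OO_Q(h-a,k-b)=0$, so the sequence
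\[0\to\OO_Q(h-a,k-b)\stackrel{F}{\to}\OO_Q(h,k)\to\OO_C(h,k)\to0\]
identifies $H^0\OO_C(h,k)$ and $H^1\OO_C(h,k)$ with the kernel and the
cokernel of
\[\mu_F:H^1\OO_Q(h-a,k-b)\longrightarrow H^1\OO_Q(h,k).\]
This is the map of Problem \ref{prob:cohom}, with $r=h-a$ and $t=b-k-2$.
Thus both problems are answered by the next theorem. Its first assertion
is the theorem of \cite{gmr}.

\begin{thm}\label{thm:main}
Let $a,b\geq1$, $h\geq a$ and $k\leq-2$. For all $C$ in a non-empty
Zariski open subset of $|\OO_Q(a,b)|$ one has
\begin{equation}\label{eq:main}
h^0\OO_C(h,k)\cdot h^1\OO_C(h,k)=0.
\end{equation}
More precisely, let $\ell:\Z^2\to\C$ be an injective additive map, for
example $\ell(e,f)=e+f\sqrt2$, and set
\[F_0=1-x^ay^b,\qquad
G=\sum_{0<e<a}\ \sum_{0<f<b}\frac{x^ey^f}{\ell(e,f)}.\]
Then (\ref{eq:main}) holds for the curve $F_0+\eps G=0$, for all but
finitely many $\eps\in\C$.
\end{thm}

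\begin{rmk}
There are countably many pairs $(h,k)$, so a very general curve satisfies
(\ref{eq:main}) for all of them. So does the curve $F_0+\eps G=0$ with
$\ell(e,f)=e+f\sqrt2$ and $\eps$ transcendental, since the minors of
$\mu_{F_0+\eps G}$ in monomial bases are polynomials in $\eps$ with
algebraic coefficients. The open set has to be allowed to depend on
$(h,k)$; see Remark \ref{rmk:general}.
\end{rmk}

Having maximal rank is an open condition, so it is enough to prove the
second assertion. Set $p=h-a+1\geq1$ and $q=-k-1\geq1$, and write
$\C[z]_{<N}$ for the polynomials of degree less than $N$. By the
K\"unneth formula and Serre duality, $\mu_F$ is the map
\[\C[x]_{<p}\otimes(\C[y]_{<q+b})^*\longrightarrow
\C[x]_{<p+a}\otimes(\C[y]_{<q})^*\]
in which a monomial $x^ey^f$ of $F$ acts as multiplication by $x^e$
tensored with the transpose of multiplication by $y^f$. The coefficient
of $z^{N-1}$ in a product is a perfect pairing on $\C[z]_{<N}$. We use it
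to identify $\C[y]_{<q+b}$ and $\C[x]_{<p+a}$ with their duals. Put
\[U=\C[x]_{<p}\otimes\C[y]_{<q+b},\qquad
U'=\C[x]_{<p+a}\otimes\C[y]_{<q},\]
and denote by $[H]$ the coefficient of $x^{p+a-1}y^{q+b-1}$ in a
polynomial $H$. Then $\mu_F$ becomes
\[\mu_F:U\to(U')^*,\qquad \mu_F(A)(B)=[FAB].\]

\subsection{A numerical reduction for $(p,q)$.}
Exchanging $(x,a,p)$ with $(y,b,q)$ transposes $\mu_F$, and changes the
pencil $F_0+\eps G$ into one of the same kind. Hence we may assume
$\dim U\leq\dim U'$, that is $pb\leq qa$, and our task is to prove
injectivity. Define integers $n\geq0$, $\beta$ and $\alpha$ by
\[q=nb+\beta\quad\text{with }0\leq\beta<b,\qquad p=na+\alpha.\]
The inequality $pb\leq qa$ now reads
\begin{equation}\label{eq:ineq}
\alpha b\leq\beta a.
\end{equation}
In particular $\alpha<a$. Notice that $\alpha$ may be zero or negative.

\subsection{The binomial curve.}
Set $u=x^ay^b$ and $\Sigma=1+u+\cdots+u^n$. For $v=(i,j)$ with
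$i,j\geq0$ put $A_v=\Sigma\,x^iy^j$, and let
\[I=\{(i,j)\in\Z^2\ :\ 0\leq i<\alpha,\ \ \beta\leq j<b\}.\]

\begin{lm}\label{lm:left}
Every $A\in\ker\mu_{F_0}$ is a linear combination of the $A_v$ with
$v\in I$.
\end{lm}
\begin{proof}
We have $\deg_x(F_0A)<p+a$. Letting $B$ run through the monomials of
$U'$, the equations $[F_0AB]=0$ say that $(1-u)A$ has no term of
$y$-degree $b,\ldots,q+b-1$. So $(1-u)A\equiv R\pmod{y^{q+b}}$ for a
polynomial $R$ with $\deg_yR<b$. Therefore $A$ consists of the terms of
$y$-degree less than $q+b$ in
\[R+uR+u^2R+\cdots.\]
There is no cancellation in this sum, because the $y$-degrees of
different summands lie in disjoint intervals.

Let $x^iy^j$ be a monomial of $R$. Then $u^nx^iy^j$ has $y$-degree less
than $(n+1)b\leq q+b$, so it occurs in $A$. This gives $i+na<p$, that is
$i<\alpha$. On the other hand $u^{n+1}x^iy^j$ has $x$-degree at least
$(n+1)a>p$, so it does not occur in $A$. This gives $j+(n+1)b\geq q+b$,
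that is $j\geq\beta$. Hence $(i,j)\in I$ and $A=\Sigma R$.
\end{proof}

\begin{cor}
Theorem \ref{thm:main} holds if $\alpha\leq0$.
\end{cor}
\begin{proof}
The set $I$ is empty, so some maximal minor of $\mu_{F_0+\eps G}$ is
non-zero at $\eps=0$. Being a polynomial in $\eps$, it has finitely many
zeros.
\end{proof}

\section{Proof of Theorem \ref{thm:main} in the remaining case.}
From now on $0<\alpha<a$. Let
\[J=\{(i,j)\in\Z^2\ :\ \alpha\leq i<a,\ \ 0\leq j<\beta\}.\]
By (\ref{eq:ineq}) we have
\begin{equation}\label{eq:count}
|I|=\alpha(b-\beta)\leq(a-\alpha)\beta=|J|.
\end{equation}

\begin{lm}\label{lm:right}
If $w\in J$, then $A_w\in U'$ and $[F_0AA_w]=0$ for every $A\in U$.
\end{lm}
\begin{proof}
Let $w=(i,j)$. Then $A_w\in U'$, since $i+na<p+a$ and $j+nb<q$. Moreover
\[F_0AA_w=x^iy^jA-u^{n+1}x^iy^jA.\]
The terms of $x^iy^jA$ have $x$-degree at most $p+a-2$. Those of
$u^{n+1}x^iy^jA$ have $x$-degree at least $(n+1)a+\alpha=p+a$. So no term
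has $x$-degree $p+a-1$.
\end{proof}

\subsection{Computation of the first order term.}

\begin{lm}\label{lm:cauchy}
Set $c=(\alpha+a-1,\beta+b-1)$. For $v\in I$ and $w\in J$ one has
\[[GA_vA_w]=\frac{n+1}{\ell(c-v-w)}.\]
The rows of this matrix, indexed by $v\in I$, are linearly independent.
\end{lm}
\begin{proof}
Write $c-v-w=(e,f)$. The definitions of $I$ and $J$ give $0<e<a$ and
$0<f<b$, and $[GA_vA_w]$ is the coefficient of $u^nx^ey^f$ in
$\Sigma^2G$. All the exponents of $x$ in $G$ lie strictly between $0$ and
$a$, so this monomial arises only as the product of $u^n$ from $\Sigma^2$
and $x^ey^f$ from $G$. The coefficient of $u^n$ in $\Sigma^2$ is $n+1$,
and the formula follows.

Suppose the rows satisfy a linear relation with coefficients $\lambda_v$.
Then the rational function
\[\sum_{v\in I}\frac{\lambda_v}{\ell(c-v)-z}\]
vanishes at the $|J|$ distinct points $z=\ell(w)$, $w\in J$. Its
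numerator has degree less than $|I|$, so by (\ref{eq:count}) the function
is zero. Since the numbers $\ell(c-v)$ are distinct, all the $\lambda_v$
vanish.
\end{proof}

\begin{proof}[Conclusion of the proof]
Suppose that $\mu_{F_0+\eps G}$ is injective for no value of $\eps$. Fix
a norm on $U$ and, for $\eps=1,\frac12,\frac13,\ldots$, choose
$A(\eps)\in\ker\mu_{F_0+\eps G}$ of norm one. A subsequence converges to
some $A\neq0$ in $\ker\mu_{F_0}$, and by Lemma \ref{lm:left} we can write
$A=\sum_{v\in I}\lambda_vA_v$. For $w\in J$, Lemma \ref{lm:right} gives
\[0=[(F_0+\eps G)A(\eps)A_w]=\eps\,[GA(\eps)A_w].\]
Dividing by $\eps$ and passing to the limit, we get
$\sum_v\lambda_v[GA_vA_w]=0$ for all $w\in J$. By Lemma \ref{lm:cauchy}
all the $\lambda_v$ are zero, a contradiction. Hence some maximal minor
of $\mu_{F_0+\eps G}$ is a non-zero polynomial in $\eps$, and the map is
injective outside the finitely many roots of that polynomial.
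\end{proof}

\begin{rmk}\label{rmk:general}
In general no single Zariski open set serves for all $(h,k)$ (compare the
elliptic curves in \cite[Remark 2.2]{gmr}). Take $a=b=2$ and $p=q$, so
that (\ref{eq:main}) fails exactly on the hypersurface
$D_p=\{\det\mu_F=0\}$. By the theorem, each $D_p$ contains only finitely
many of the curves $F=1+\eps xy-x^2y^2=0$. Now let $\zeta\neq1$ satisfy
$\zeta^{p+1}=1$, choose $\rho$ with $\zeta\rho^2=-1$, and take
$F=(1-\rho xy)(1-\zeta\rho xy)$. Then $y(1-(\rho xy)^{p+1})/F$ is a
non-zero element of $\ker\mu_F$. As $p$ and $\zeta$ vary,
$\eps^2=-(2+\zeta+\zeta^{-1})$ takes infinitely many values. So the $D_p$
have infinitely many irreducible components in all, and their union is
Zariski dense.
\end{rmk}

\end{document}
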